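\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\NN}{\mathbb N}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large Canonical Discretization\\[8pt]
beyond polynomial eigenfunctions}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{Abstract}

\begin{quote}
Canonical discretization is known to preserve the eigenvalues that
belong to polynomial eigenfunctions. It is shown that it can be made
to preserve all of them. For every polynomial potential bounded below
with discrete spectrum, in any dimension and for any lattice spacing,
an explicit gauge rotation leads to a finite-range difference operator
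whose eigenvalues in $\ell^2$ are exactly the energy levels, with the
same multiplicities. For even one-dimensional potentials in the
Gaussian gauge, a necessary and sufficient condition for convergence
of the finite-lattice spectra is found. It holds for the quartic
oscillator at every positive spacing, and fails for $x^8-x^6$ at every
spacing. The oscillation theorem conjectured by Turbiner for the
discrete quasi-exactly-solvable oscillators is proved.
\end{quote}

\bigskip

The Heisenberg algebra can be realized by finite-difference operators
\cite{ST}. Turbiner \cite{T} substituted this realization into
gauge-rotated oscillator Hamiltonians and called the result their
{\it canonical discretization}. Polynomial eigenfunctions survive the
substitution together with their eigenvalues. This covers the harmonic
oscillator, the first levels of the quasi-exactly-solvable sextic
oscillator and, order by order in the coupling, the quartic oscillator.

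For non-polynomial eigenfunctions the procedure has remained formal.
The lattice equation has solutions at every complex energy, so that
isospectrality has no meaning until a boundary condition is given. The
difficulty was pointed out by Dimakis, M\"uller-Hoissen and Striker
\cite{DMS}, and it is acknowledged in \cite{T,CT,LTW}. The last
paragraph of \cite{T} suggests that a suitable gauge factor might
remove it.

The main goal of this work is to show that this is so, for arbitrary
polynomial potentials in arbitrary dimension (Theorem 1). The boundary
condition is square summability. As far as we know, no such statement
was available even for two coupled quartic oscillators. We then return
to the one-dimensional operators of \cite{T}. We determine exactly when
their finite sections give the true spectrum (Theorem 2), and we prove
the oscillation property conjectured there (Theorem 3).

In one dimension the finite sections turn out to be Hill determinants
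\cite{B}, which are also used with non-Gaussian factors \cite{TJHW}.
They are known to give wrong levels for some potentials
\cite{Hau,TT}. The explanation by competing asymptotic solutions of the
recurrence is due to Hautot \cite{Hau} and Znojil \cite{Z}, and
Theorem 2(a,b) makes it an exact criterion in all
degrees.\footnote{According to \cite{Z}, an unpublished dissertation of
its author specifies the domain of validity of Hill determinants for
polynomial potentials. We have not seen it, and it may overlap with
Theorem 2(a,b).}

As in \cite{T}, the spectral problem means the search for eigenvalues
and eigenfunctions. The lattice operators are not assumed to be
self-adjoint. The letters $c,C$ denote positive constants which may
change from line to line.

\section{\it Fock space on the lattice}

Let $\de\ne0$ be real and $\NN=\{0,1,2,\dots\}$. The lattice sites are
$x=\de m$, $m\in\NN^d$. For multi-indices $|m|=\sum m_i$ and
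$m!=\prod m_i!$, while for vectors $|z|$ is the Euclidean norm. The
realization used in \cite{ST,T} is
\begin{equation}\label{ab}
 (a_i\phi)(m)=\frac{\phi(m+e_i)-\phi(m)}{\de},\qquad
 (b_i\phi)(m)=\de\,m_i\,\phi(m-e_i),
\end{equation}
where $e_i$ are the unit vectors. No values outside $\NN^d$ enter,
because of the factor $m_i$. The vacuum is the constant $1$. A formal
power series $f=\sum f_\ell x^\ell$ gives the lattice function
\begin{equation}\label{hat}
 \widehat f(m)=\big(f(b)1\big)(m)
 =\sum_{\ell\le m}f_\ell\,x^{(\ell)},\qquad
 x^{(\ell)}=\de^{|\ell|}\frac{m!}{(m-\ell)!}.
\end{equation}
This Newton series may diverge between the sites, but on the sites it
terminates.

To a lattice function $\phi$ we attach its {\it generating series}
\begin{equation}\label{gen}
 F(z)=\sum_m c_mz^m,\qquad c_m=\frac{\phi(m)}{\de^{|m|}m!}.
\end{equation}
On $F$ the operators $b_i,a_i$ act as $z_i$ and $\pa_i-1/\de$.
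Comparison of coefficients shows that
\begin{equation}\label{dict}
 \phi=\widehat f\quad\Longleftrightarrow\quad
 F(z)=e^{(z_1+\dots+z_d)/\de}f(z).
\end{equation}
Thus $f\mapsto\widehat f$ is a bijection from formal series onto
lattice functions, and it turns $x_i,\pa_i$ into $b_i,a_i$. In
particular, every local analytic solution of a differential equation
with polynomial coefficients gives a lattice solution, whether or not
it is normalizable.

For $\de>0$ and $x=\de m$ one has
$0\le x^\ell-x^{(\ell)}\le\frac\de2\sum_i x_i\pa_i^2x^\ell$, with
$x^{(\ell)}=0$ unless $\ell\le m$. Hence, for an entire function $f$,
\begin{equation}\label{cont}
 \widehat f(m)=f(\de m)+O(\de),\qquad \de\to+0,
\end{equation}
uniformly for bounded $\de m$.

\section{\it Translation-covariant discretization (arbitrary
polynomial potential)}

Take the Hamiltonian
\begin{equation}\label{H}
 \mathcal H=-\tfrac12\nabla^2+V(x),\qquad x\in\mathbb R^d,
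\end{equation}
where $V$ is a real polynomial of degree at most $2N$, bounded below.
We assume only that the spectrum is discrete. No symmetry is required,
and potentials with flat valleys such as $x_1^2x_2^2$ are allowed. Fix
any $\ep>0$ and put
\begin{equation}\label{gauge}
 \Gamma(t)=\ep\,(t^{N+1}+t^{N+2}),\qquad G(x)=\Gamma(x\cdot x).
\end{equation}
The canonical discretization of $e^G\mathcal He^{-G}$ is
\begin{equation}\label{h}
 h=-\tfrac12\sum_{i=1}^d\big(a_i-(\pa_iG)(b)\big)^2+V(b).
\end{equation}
It has polynomial coefficients and finite range. The gauge depends on
$V$ only through $N$, and it does not depend on $\de$.

Let $\de>0$. The image $\Omega=\widehat{e^G}$ of the gauge factor is a
positive function on the lattice. We call $\phi/\Omega$ the
{\it lattice wavefunction}.

\begin{theorem}
For every $\de>0$ and $E\in\mathbb C$, the map
$\psi\mapsto\phi=\widehat{e^G\psi}$ is a linear bijection
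\[
 \{\psi\in L^2(\mathbb R^d):\ \mathcal H\psi=E\psi\}\ \longrightarrow\
 \{\phi:\ h\phi=E\phi,\ \ \phi/\Omega\in\ell^2(\NN^d)\}.
\]
Thus $\Omega^{-1}h\,\Omega$ in $\ell^2(\NN^d)$ and $\mathcal H$ have
the same eigenvalues, with eigenspaces of the same dimensions. The
space on the right does not change if $\phi/\Omega$ is only required to
grow at most polynomially. Its elements satisfy
\begin{equation}\label{decay}
 \phi(m)/\Omega(m)=O\big(\exp(-B|m|^{1/(2N+4)})\big)
 \quad\text{for every }B.
\end{equation}
As $\de\to0$, one has $\phi(m)/\Omega(m)=\psi(\de m)+O(\de)$,
uniformly for bounded $\de m$.
\end{theorem}

We need two estimates for $\psi$. The first is obtained by Agmon's
method \cite{A}. The second is of the type known for globally elliptic
operators \cite{CGR}; we prove it because $V$ need not be elliptic.

\begin{lemma}
If $\mathcal H\psi=E\psi$ and $e^{-A|x|}\psi\in L^2$ for some $A$, then
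$|\psi(x)|\le C_Be^{-B|x|}$ for every $B$.
\end{lemma}

\begin{proof}
Let $B>\max(A,0)$. Since the essential spectrum is empty, Persson's
theorem (see \cite{A}) gives a ball such that
$\mathcal H\ge\RE E+B^2+1$ on functions supported outside it. Let
$0\le\chi\le1$ be smooth, zero near this ball and equal to $1$ for
large $|x|$. Put
\[
 f=B\min(|x|,\,2L-|x|),\qquad w=\chi\max(e^f-\tau,0),\qquad\tau>0.
\]
The function $w$ is Lipschitz and has compact support. Integration by
parts gives
\[
 \tfrac12\|\nabla(w\psi)\|^2+\int(V-\RE E)\,w^2|\psi|^2
 =\tfrac12\|\psi\nabla w\|^2 .
\]
Consequently
\[
 (B^2+1)\|w\psi\|^2\le B^2\|\chi e^f\psi\|^2+\|e^f\psi\nabla\chi\|^2,
\]
and the right side is finite. Letting $\tau\to0$ and then
$L\to\infty$, we get $e^{B|x|}\psi\in L^2$.

Since $V$ is bounded below, $\nabla^2|\psi|^2\ge-c^2|\psi|^2$ for some
$c$. So $|\psi(x)|^2\cosh(cs)$ is subharmonic in $(x,s)$, and the mean
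value inequality gives the pointwise bound.
\end{proof}

\begin{lemma}
Such a function $\psi$ is entire. For every $B$ there is $C$ such that
\begin{equation}\label{cplx}
 |\psi(z)|\le C\exp\big(-B|z|+C|\eta|(1+|z|)^N\big),\qquad
 z=x+i\eta\in\mathbb C^d .
\end{equation}
\end{lemma}

\begin{proof}
Fix $x\in\mathbb R^d$ and an integer $k\ge1$, and put
$\mu=(1+|x|)^N+k^{N/(N+1)}$. For $0\le j\le k$ let $M_j$ be the maximum
of all $|\pa^\alpha\psi|$, $|\alpha|=j$, on the cube with centre $x$
and half-side $(k-j)/\mu$.

We have $k\le\mu^{1+1/N}$, so these cubes lie within distance
$C\mu^{1/N}$ of the origin. On them the derivatives of $V-E$ of order
$l$ are $O(\mu^{2-l/N})$. Apply the Leibniz rule to
$\nabla^2\psi=2(V-E)\psi$ and use $\binom jl\le\mu^{l+l/N}$. On the
$j$th cube this gives
\[
 |\nabla^2\pa^\alpha\psi|\le C\sum_{l=0}^{\min(j,2N)}\mu^{2+l}M_{j-l},
 \qquad|\alpha|=j .
\]
At the centre of a cube of half-side $r$, every smooth function $v$
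obeys
\[
 |\pa_iv|\le\frac dr\sup|v|+\frac r2\sup|\nabla^2v|,
\]
the suprema being taken over the cube \cite[\S3.4]{GT}. With $r=1/\mu$
we obtain $M_{j+1}\le C\sum_l\mu^{1+l}M_{j-l}$. By induction
$M_k\le(C\mu)^kM_0$, where $C$ is independent of $x$ and $k$.

Lemma 1 gives $M_0\le C^{k+1}e^{-B|x|}$. Therefore
\[
 |\pa^\alpha\psi(x)|\le C^{k+1}e^{-B|x|}
 \Big[(1+|x|)^{Nk}+(k!)^{N/(N+1)}\Big],\qquad|\alpha|=k .
\]
The Taylor series of $\psi$ thus converges everywhere and represents
$\psi$. Summing it, we find
\[
 |\psi(x+i\eta)|\le Ce^{-B|x|}
 \Big[e^{C|\eta|(1+|x|)^N}+e^{C|\eta|^{N+1}}\Big],
\]
which implies (\ref{cplx}).
\end{proof}

The reason for taking two consecutive powers in (\ref{gauge}), a device
familiar from Hayman's work \cite{Hay}, is the inequality
\begin{equation}\label{two}
 (1-\RE u^{N+1})+(1-\RE u^{N+2})\ge\tfrac12(1-\RE u),\qquad|u|\le1 .
\end{equation}
On the unit circle it follows from
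$|1-u|\le|1-u^{N+1}|+|1-u^{N+2}|$, and inside from the minimum
principle. Take $u=z\cdot z/|z|^2$, for which
$1-\RE u=2|\eta|^2/|z|^2$. We arrive at
\begin{equation}\label{gap}
 \Gamma(|z|^2)-\RE G(z)\ge\ep\,|\eta|^2|z|^{2N},\qquad|z|\ge1 .
\end{equation}

\begin{proof}[Proof of Theorem 1]
The generating series of $\Omega$ is
$F_*=\exp\big(G+\sum z_i/\de\big)=\sum c_m^*z^m$, and all $c_m^*$ are
positive. If $\phi$ has the generating series $F=\sum c_mz^m$, then
$\phi(m)/\Omega(m)=c_m/c_m^*$.

{\it From the lattice to the continuum.} Let $h\phi=E\phi$ and
$|c_m|\le C(1+|m|)^Kc_m^*$, with $K\in\NN$. Then $F$ is entire, and
$\psi=F/F_*$ solves $\mathcal H\psi=E\psi$ by (\ref{dict}). With
$r_i=|z_i|$,
\[
 |F(z)|\le C\Big(1+\sum r_i\pa_{r_i}\Big)^KF_*(r)
 \le C(1+|z|)^{K'}F_*(r).
\]
For real $z=x$ we have $G(r)=G(x)$. Hence
$|\psi(x)|\le C(1+|x|)^{K'}e^{2\sum|x_i|/\de}$, and $\psi\in L^2$ by
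Lemma 1.

{\it From the continuum to the lattice.} Let $\psi$ be an
eigenfunction. Then $\phi=\widehat{e^G\psi}$ solves $h\phi=E\phi$, and
$F=F_*\psi$. The expression $C|\eta||z|^N-\ep|\eta|^2|z|^{2N}$ is
bounded above. So (\ref{cplx}) and (\ref{gap}) give, for every $B$,
\begin{equation}\label{Fb}
 |F(z)|\le C_B\exp\big(\Gamma(|z|^2)-B|z|\big).
\end{equation}

It remains to bound $c_m^*$ from below. Write $m=2k+\iota$ with
$\iota\in\{0,1\}^d$, and let $n=|k|$ be large. If
$e^{\Gamma(t)}=\sum\gamma_nt^n$, then
\[
 c_m^*\ge\de^{-|\iota|}\,\gamma_n\,n!/k!\,.
\]
Choose $t>0$ by $t\Gamma'(t)=n$. The number
$\gamma_nt^ne^{-\Gamma(t)}$ is the probability that
$(N+1)X+(N+2)Y=n$, where $X,Y$ are independent Poisson variables with
means $\ep t^{N+1}$ and $\ep t^{N+2}$. The pair of means lies on this
line. Since $N+1$ and $N+2$ are coprime, the line contains an integer
point at a bounded distance from that pair. By Stirling's formula,
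\[
 \gamma_nt^n\ge c\,n^{-1}e^{\Gamma(t)} .
\]
Next,
\[
 \frac{n!}{k!}\prod_i(k_i/n)^{k_i}\ge(n+1)^{-d},
\]
because the left side is the largest of at most $(n+1)^d$ multinomial
probabilities with sum $1$. Put $R_i^2=t(k_i+1)/(n+d)$, so that
$|R|^2=t$. The last three displays and $(n/(n+d))^n\ge e^{-d}$ yield
\[
 c_m^*R^m\ge c\,n^{-1-3d/2}e^{\Gamma(t)} .
\]
On the other hand, Cauchy's inequality on the torus $|z_i|=R_i$ and
(\ref{Fb}) give $|c_m|R^m\le C_Be^{\Gamma(t)-B\sqrt t}$. Since $t$ is
of order $|m|^{1/(N+2)}$ and $B$ is arbitrary, (\ref{decay}) follows.

The two constructions are mutually inverse by (\ref{dict}). The
continuum limit is (\ref{cont}), applied to $e^G\psi$ and to $e^G$.
\end{proof}

\begin{quote}
{\it Remark.} The lattice fills only one orthant, although the
eigenvalues are those of the whole space. Its corner can be placed
anywhere by translating $V$. The case $\de<0$ reduces to $\de>0$ by
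$x\to-x$.
\end{quote}

\section{\it Anharmonic oscillator (finite lattice)}

The gauge (\ref{gauge}) costs additional lattice points, so it is
natural to ask when the Gaussian gauge of \cite{T} is sufficient. Let
$d=1$, set the frequency in the Gaussian equal to $1$, and take
\[
 V(x)=W(x^2),\qquad W(y)=\sum_{k=0}^Nw_ky^k,\qquad N\ge2,\quad w_N>0,
\]
with real $w_k$. For parity $p=0,1$ put $y=x^2$, $\psi=x^pu(y)$ and
$\nu=p+\frac12$. The Hamiltonian becomes
\[
 K=-2y\pa_y^2-2\nu\pa_y+W(y).
\]
Let $E_0<E_1<\dots$ be the levels of parity $p$. For $E\in\mathbb C$
let $u_E$ be the entire solution of $Ku=Eu$ with $u_E(0)=1$.

In this and the next Section the lattice is $y=\de m$, and $h$ is the
discretization of $e^{G}Ke^{-G}$ for a real polynomial $G(y)$ with
$G(0)=0$. In the Gaussian gauge $G=y/2$,
\begin{multline}\label{hG}
 (h\phi)(m)=-\frac2\de(m+\nu)\phi(m+1)+2\beta(2m+\nu)\phi(m)
 -2\beta^2\de\,m\,\phi(m-1)\\
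 +\sum_{k=0}^Nw_k\,y^{(k)}\phi(m-k),\qquad
 \beta=\frac1\de+\frac12 .
\end{multline}
For $W=y/2+\la y^2$ this is the four-point quartic oscillator of
\cite{T}, up to the additive constant $\nu$.

In any gauge the only forward term is the first one in (\ref{hG}), and
its coefficient never vanishes. Thus the equation $h\phi=E\phi$ has a
unique solution with $\phi(0)=1$. Its generating series is
\begin{equation}\label{FE}
 F_E(y)=e^{G(y)+y/\de}u_E(y)=\sum_Mc_M(E)\,y^M .
\end{equation}
Let $h_M$ be the operator on the sites $0,\dots,M-1$ with the condition
$\phi(M)=0$. It is a Hessenberg matrix, and $\det(E-h_M)$ is a nonzero
constant times $c_M(E)$. In the Gaussian gauge this is the Hill
determinant with the factor $e^{-\beta x^2}$.

Now we describe the growth of $u_E$. Put
\[
 \si=\frac{N+1}2,\qquad\zeta=e^{2\pi i/(N+1)},\qquad
 \kappa=\frac N4+\frac p2,\qquad\theta_0=\frac1{N+2}.
\]
Expand $\sqrt{W(t)/2t}=\sum_{l\ge0}s_lt^{\si-1-l}$ at infinity, with
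$s_0=\sqrt{w_N/2}$. To the ray $y=\zeta^jt$, $t>0$, corresponds the
action
\begin{equation}\label{Sj}
 S_j(t)=\sum_{0\le l<\si}\frac{s_l\,\zeta^{-jl}}{\si-l}\,t^{\si-l}
 +(-1)^js_\si\log t ,
\end{equation}
where the logarithm is present only for integer $\si$.

We use Sibuya's theorem \cite[Theorems 6.1, 7.1]{S}, written in the
variable $y$. For each $j$ the equation $Ku=Eu$ has a solution $Y_j$,
entire in $E$, with $Y_j=t^{-\kappa}e^{-S_j(t)}(1+o(1))$ as
$t=\zeta^{-j}y\to\infty$. This holds in closed subsectors of
$|\arg t|<3\pi/(N+1)$, uniformly for bounded $E$, and it may be
differentiated.

Near the $j$th ray the solutions $Y_{j\pm1}$ behave as constant
multiples of $t^{-\kappa}e^{S_j(t)}$. Expand $u_E$ in $Y_j,Y_{j+1}$ for
$0\le\arg t\le\pi/(N+1)$, and in $Y_j,Y_{j-1}$ for
$-\pi/(N+1)\le\arg t\le0$. We get entire functions $D_j(E)$ such that,
uniformly for bounded $E$,
\begin{gather}
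 u_E(\zeta^jt)=t^{-\kappa}e^{S_j(t)}\big(D_j(E)+o(1)\big),
 \qquad|\arg t|\le\theta_0,\label{A}\\
 \log|u_E(\rho e^{i\theta})|\le
 \frac{s_0}\si\,\rho^\si|\cos\si\theta|+o(\rho^\si)
 \qquad\text{for all }\theta.\label{B}
\end{gather}
If $D_j(E)=0$, then $u_E$ is a multiple of $Y_j$. Hence the zeros of
$D_0$ are the levels $E_k$. They are simple: otherwise $\pa_Eu_E$ would
be a decaying solution of $(K-E_k)v=u_{E_k}$, contrary to
self-adjointness.

We call the discretization {\it exact} if there are numbers $g_M>0$
such that
\begin{equation}\label{exact}
 c_M(E)/g_M\to D_0(E)\qquad\text{locally uniformly in }\mathbb C .
\end{equation}
By Hurwitz's theorem, each $E_k$ is then the limit of exactly one
eigenvalue $E_k^{(M)}$ of $h_M$, and the eigenvalues of $h_M$ have no
other finite limit points. On the infinite lattice, the boundary
condition $\phi(m)=o(|\de|^mm!\,g_m)$ then selects precisely the $E_k$.

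In the Gaussian gauge the growth of $F_E$ along the $j$th ray is
governed by
\[
 \Theta_j(t)=S_j(t)+\beta\zeta^jt-\kappa\log t .
\]
Put $\Delta_j=\Theta_0-\Theta_j$ and consider the condition
\begin{equation}\label{C}
 \RE\Delta_j(\rho)\to+\infty\quad\text{as }\rho\to+\infty,
 \qquad j=1,\dots,N .
\end{equation}
Each $\Delta_j$ is a finite sum, so (\ref{C}) can be checked by
inspection.

\begin{theorem}
Let $\de\ne0$ be real.

{\rm(a)} If (\ref{C}) holds, the discretization in the Gaussian gauge
is exact. For fixed $k$,
\[
 |E_k^{(M)}-E_k|\le
 \exp\Big(-(1-o(1))\min_{1\le j\le N}\RE\Delta_j(\rho_M)\Big),
\]
where $\rho_M\Theta_0'(\rho_M)=M$, so that
$\rho_M\sim(2M^2/w_N)^{1/(N+1)}$.

{\rm(b)} If (\ref{C}) fails, then for all but finitely many $k$ the
distance from $E_k$ to the spectrum of $h_M$ in the Gaussian gauge does
not tend to zero.

{\rm(c)} In the gauge $G=\Gamma(y)$ of (\ref{gauge}) the discretization
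is exact for every $W$ and $\de$.
\end{theorem}

The proof uses a version of Hayman's saddle-point argument \cite{Hay}.

\begin{lemma}
Let $\Theta$ be a finite real combination of positive powers of $t$ and
$\log t$, with leading term $At^s$, where $A>0$ and $s\le N+2$. Suppose
that, uniformly for bounded $E$,
\begin{gather*}
 F_E(y)=e^{\Theta(y)}(D_0(E)+o(1)),\qquad|\arg y|\le\theta_0,\\
 \int_{\theta_0\le|\theta|\le\pi}|F_E(\rho e^{i\theta})|\,d\theta
 =o\big(\rho^{-s/2}e^{\Theta(\rho)}\big).
\end{gather*}
Then (\ref{exact}) holds with
$g_M=(2\pi As^2\rho^s)^{-1/2}\rho^{-M}e^{\Theta(\rho)}$, where $\rho$
is the large root of $\rho\,\Theta'(\rho)=M$.
\end{lemma}

\begin{proof}
The function $\RE\Theta(\rho e^{i\theta})$ is even in $\theta$, and its
second derivative is $-As^2\rho^s(\cos s\theta+o(1))$. As
$s\theta_0\le1$, for large $\rho$
\begin{equation}\label{conc}
 \RE\Theta(\rho e^{i\theta})\le\Theta(\rho)-c\rho^s\theta^2,
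 \qquad|\theta|\le\theta_0 .
\end{equation}
In Cauchy's integral for $c_M$ over $|y|=\rho$, substitute
$\theta=v\rho^{-s/2}$. For fixed $v$ the exponent
$\Theta(\rho e^{i\theta})-\Theta(\rho)-iM\theta$ tends to $-As^2v^2/2$.
By (\ref{conc}) dominated convergence applies on $|\theta|\le\theta_0$.
The rest of the circle is negligible by assumption.
\end{proof}

\begin{proof}[Proof of Theorem 2]
(a) Cut the circle $|y|=\rho$ into $N+1$ arcs of half-angle $\theta_0$
around the rays, and the remainder. By (\ref{B}), on the remainder
\begin{equation}\label{rest}
 |F_E|\le\exp\big(\Theta_0(\rho)-c\rho^\si\big).
\end{equation}
On the $j$th arc $|F_E|\le C|e^{\Theta_j}|$ by (\ref{A}). For $j\ne0$
let $\alpha<\si$ be the leading exponent in $\Delta_j$, with $\alpha=0$
for the logarithm. Then
$|\Delta_j(\rho e^{i\theta})-\Delta_j(\rho)|\le C|\theta|\rho^\alpha$.
Together with (\ref{conc}) for $\Theta_0$ this gives
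\[
 \RE\Theta_j(\rho e^{i\theta})\le\Theta_0(\rho)
 -\tfrac c2\rho^\si\theta^2-\RE\Delta_j(\rho)+C\rho^{2\alpha-\si}.
\]

The last term is $o(\RE\Delta_j)$. Indeed, the coefficients of
$\Delta_j$ have the form $r(1-\xi)$ with real $r$ and $|\xi|=1$, except
for the coefficient of $t$ when $\si$ is an integer. A nonzero number
of this form has nonzero real part. So either
$\RE\Delta_j\ge c\rho^\alpha$, or else $\alpha=1$, $\si\ge2$ and the
last term is bounded.

The integral of $|F_E|$ over the $j$th arc is therefore at most
\begin{equation}\label{arc}
 C\rho^{-\si/2}\exp\big(\Theta_0(\rho)-(1-o(1))\RE\Delta_j(\rho)\big),
\end{equation}
and Lemma 3 applies with $\Theta=\Theta_0$. At $E=E_k$ the arc $j=0$
also obeys (\ref{rest}). Hence $|c_M(E_k)|/g_M$ is bounded by the
exponential stated in (a). Since $D_0'(E_k)\ne0$, (\ref{exact}) gives
$|E_k^{(M)}-E_k|\le C|c_M(E_k)|/g_M$.

(b) First we show that $D_j(E_k)\ne0$ for $j=1,\dots,N$ and all large
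$k$. If $D_j(E)=0$, then $v(t)=u_E(\zeta^jt)$ decays as $t\to+\infty$
and solves
\[
 -2tv''-2\nu v'+W_j(t)v=\zeta^jE\,v,\qquad
 W_j(t)=\zeta^jW(\zeta^jt)=w_Nt^N+\dots
\]
For every $\tau>0$ one has $|\IM W_j|\le\tau\RE W_j+C_\tau$ on
$t\ge0$. Multiply the equation by $t^{\nu-1}\bar v$ and integrate. This
gives
\[
 |\IM(\zeta^jE)|\le\tau\RE(\zeta^jE)+C_\tau .
\]
Since $\zeta^j\ne1$, for small $\tau$ this excludes large positive $E$.

Fix such a large $k$, and put
\[
 \|F_E\|_\rho^2=\sum_M|c_M(E)|^2\rho^{2M},\qquad
 J_j=\int_{-\theta_0}^{\theta_0}
 \big|e^{\Theta_j(\rho e^{i\theta})}\big|^2d\theta,\qquad
 J=\sum_{j=1}^NJ_j .
\]
By (\ref{conc}), $J_0\le C\rho^{-\si/2}e^{2\Theta_0(\rho)}$. Jensen's
inequality on $|\theta|\le\rho^{-\si/2}$ gives
$J_j\ge c\rho^{-\si/2}e^{2\RE\Theta_j(\rho)}$. As (\ref{C}) fails, some
$\RE\Delta_j$ is bounded above, being a finite sum of powers and a
logarithm. Thus $J_0\le CJ$. Parseval's identity, (\ref{A}) and
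(\ref{rest}) now give, for large $\rho$ and uniformly for bounded $E$,
\begin{equation}\label{pars}
 \|F_E\|_\rho^2\le CJ,\qquad\|F_{E_k}\|_\rho^2\ge cJ .
\end{equation}

Suppose that $c_M(E^{(M)})=0$ for some sequence $E^{(M)}\to E_k$.
Cauchy's formula in $E$ gives, for large $M$,
\[
 |c_M(E_k)|^2\le C\,|E^{(M)}-E_k|^2
 \oint_{|E-E_k|=1}|c_M(E)|^2\,|dE| .
\]
Multiply by $\rho^{2M}$ and sum. Any fixed number of initial terms
contributes a polynomial in $\rho$, which is $o(J)$. The first
inequality in (\ref{pars}) then yields $\|F_{E_k}\|_\rho^2=o(J)$. This
contradicts the second one.

(c) Take $\Theta=\Gamma(t)+t/\de+S_0(t)-\kappa\log t$. By (\ref{two}),
\[
 \Gamma(\rho)-\RE\Gamma(\rho e^{i\theta})\ge c\rho^{N+1},
 \qquad\theta_0\le|\theta|\le\pi .
\]
All other terms in $\log|F_E|$ are at most $C\rho^\si$, and $\si<N+1$.
Lemma 3 applies.
\end{proof}

\begin{quote}
{\it Remark.} The failure in (b) is also seen on the infinite lattice.
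For a positive measure $\mu$, the condition
$\int\|F\|_\rho^2\,d\mu(\rho)<\infty$ is a weighted $\ell^2$ condition
on $\phi$. By (\ref{pars}), if it admits one high level $E_k$, then it
admits every complex $E$.
\end{quote}

Let us evaluate the criterion in several cases. Note that
$s_1=w_{N-1}/(2\sqrt{2w_N})$.

\begin{itemize}
\item[I.] $W=y/2+\la y^N$, $\la>0$, the oscillators of \cite{T}. Here
\[
 \RE\Delta_j=2\beta\rho\,\sin^2\frac{\pi j}{N+1}+o(\rho).
\]
The discretization is exact for $\de>0$ and for $\de<-2$, with error at
most
\[
 \exp\Big(-(1-o(1))\,2\beta\sin^2\frac\pi{N+1}\,
 \Big(\frac{2M^2}\la\Big)^{1/(N+1)}\Big).
\]
It is not exact for $-2<\de<0$. At $\de=-2$ it is exact only for the
quartic oscillator: then $\RE\Delta_j=3s_1\rho^{1/2}$ for $N=2$, while
$\Delta_2=0$ for $N\ge3$.

\item[II.] $N=3$. The discretization is exact if and only if
$\beta+s_1>0$. This delimits the failure of Hill determinants for
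sextic potentials, studied in \cite{TT}.

\item[III.] $N\ge4$ and $w_{N-1}\ne0$. The leading term of $\Delta_j$
is $s_1(1-\zeta^{-j})t^{\si-1}/(\si-1)$, whatever $\beta$ is. The
discretization is exact for all $\de$ if $w_{N-1}>0$, and for none if
$w_{N-1}<0$. Thus for $V=x^8-x^6$ no spacing and no Gaussian factor
will do, and a gauge of higher degree is necessary.
\end{itemize}

\section{\it Anharmonic oscillator (quasi-exactly-solvable model)}

For $\la>0$ and $n\in\NN$, the sextic potential of \cite{T} and its
gauge are
\[
 W=\big[\tfrac12-(2n+\nu+1)\la\big]y+\la y^2+\tfrac12\la^2y^3,\qquad
 G=\tfrac12y+\tfrac14\la y^2 .
\]
Up to the additive constant $\nu$ they lead to
\begin{equation}\label{qes}
 h=-2ba^2+2(\la b^2+b-\nu)a-2\la\{n\}b .
\end{equation}
On the uniform lattice $\{n\}=n$, and $h$ is a four-point operator.
Its $n+1$ polynomial eigenfunctions were found in \cite{T}.

We can now say more: {\it for $\de>0$ this discretization is exact, so
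it reproduces all levels of parity $p$.} Indeed, $\si=2$, $s_0=\la/2$
and $s_1=1/2$. Apply Lemma 3 with
\[
 \Theta=G+t/\de+S_0-\kappa\log t
 =\tfrac12\la t^2+(1+1/\de)t+O(\log t).
\]
On the arc around the negative axis, (\ref{A}) with $j=2$ gives
$\log|F_E|\le\frac12\la\rho^2-c\rho$. Away from both real half-axes,
(\ref{B}) gives $\log|F_E|\le(\frac12\la-c)\rho^2$. Both bounds are
sufficient for the Lemma.

The dilatation-covariant version of (\ref{qes}) is defined by
\[
 b=y,\qquad af(y)=\frac{f(qy)-f(y)}{(q-1)y},\qquad
 \{n\}=\frac{1-q^n}{1-q},\qquad q>0,
\]
with $a=\pa_y$ at $q=1$. Following \cite{T}, we consider two spectral
problems,
\begin{equation}\label{qsp}
 hP(y)=EP(y)\qquad\text{and}\qquad hP(y)=EP(qy).
\end{equation}
The action on monomials is
\[
 hy^m=-2\{m\}(\{m-1\}+\nu)\,y^{m-1}+2\{m\}\,y^m
 -2\la(\{n\}-\{m\})\,y^{m+1}.
\]
On polynomials of degree at most $n$, both problems are thus given by
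tridiagonal matrices with negative off-diagonal entries (compare
\cite{KST}). Their eigenvalues are real and simple, and the first and
last components of each eigenvector are nonzero.

Let $P_0,\dots,P_n$ be the monic eigenfunctions, in the order of
increasing eigenvalues. They have degree $n$, do not vanish at $0$, and
depend continuously on $q$. On the uniform lattice the polynomial
eigenfunctions are $\widehat{P_k}$, with $P_k$ taken at $q=1$. Their
nodes were counted in \cite{T} for $n=1$, and the general case was left
as a conjecture.

\begin{theorem}
Let $\la>0$ and $0\le k\le n$.

{\rm(a)} For every $q>0$, in both problems (\ref{qsp}), $P_k$ has
exactly $k$ positive and $n-k$ negative zeros, all simple. The ratio of
any two zeros of the same sign, the larger in modulus to the smaller,
exceeds $\max(q,1/q)$.

{\rm(b)} For every $\de>0$, the sequence $\widehat{P_k}(m)$,
$m\in\NN$, has exactly $k$ changes of sign, zero terms being omitted.
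\end{theorem}

\begin{proof}
(a) The case $q=1$ is classical. The functions
$x^pP_k(x^2)e^{-x^2/2-\la x^4/4}$ are $n+1$ different bound states of
parity $p$. Each has at most $n$ zeros on $x>0$. By Sturm's theorem
they have $0,1,\dots,n$ simple zeros there, in the order of increasing
energy. The functions $x^pP_k(-x^2)e^{x^2/2-\la x^4/4}$ are bound
states of the potential $-W(-x^2)$, with the opposite energies. The
same argument gives $n-k$ negative zeros of $P_k$.

For $q\ne1$, each equation (\ref{qsp}) relates $P(y)$, $P(qy)$ and
$P(q^2y)$. The coefficient of $P(q^2y)$ is $-2/(q(q-1)^2y)\ne0$. If
$P(y_0)=P(qy_0)=0$ with $y_0\ne0$, then $P(q^ly_0)=0$ for all $l\ge0$,
which is impossible. So the ratio of two zeros of $P_k$ is never equal
to $q$ or $1/q$.

The set of $q$ for which (a) holds contains $1$, and it is open since
simple real zeros persist. It is also closed in $(0,\infty)$. At a
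limit point $q\ne1$ the zeros are still real, finite and nonzero. Their
ratios are at least $\max(q,1/q)$, and equality has just been excluded.
Hence this set is $(0,\infty)$.

(b) By (\ref{dict}), the signs of $\widehat{P_k}(m)$ are those of the
Taylor coefficients of $e^{y/\de}P_k(y)$. This function has $k$
positive zeros. By Descartes' rule for power series
\cite[Part V, Ch.~1]{PS} there are at least $k$ changes of sign.

The polynomials $(1+y/(L\de))^LP_k(y)$ have only real zeros, and
exactly $k$ of them are positive. For polynomials with only real zeros
Descartes' rule is an equality, so their coefficients have exactly $k$
changes of sign. As $L\to\infty$ they tend to the coefficients of
$e^{y/\de}P_k$. The number of changes of sign cannot increase in the
limit.
\end{proof}

\begin{quote}
{\it Remark.} In (b) it is essential to count nodes on the lattice. For
$n=2$ the ground state is $P_0=y^2+Ay+B$ with $A,B>0$. Its image
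$y^2+(A-\de)y+B$ has two zeros between the sites $0$ and $\de$ as soon
as $\de>A+2\sqrt B$.
\end{quote}

\section{Conclusion}

Isospectrality of the canonical discretization does not depend on the
existence of polynomial eigenfunctions. With the gauge (\ref{gauge})
and square summability as the boundary condition, it holds for all
polynomial potentials bounded below with discrete spectrum, in every
dimension. For even one-dimensional potentials the Gaussian gauge is
sufficient on finite lattices exactly when (\ref{C}) holds. In
particular, at every positive spacing the four-point quartic and sextic
operators of \cite{T} reproduce all levels of the corresponding parity.

Our results concern eigenvalues and eigenfunctions. We have not studied
the resolvent of $\Omega^{-1}h\,\Omega$ in $\ell^2$, nor finite
lattices for $d>1$. The non-polynomial states of the $q$-deformed
oscillators also require a separate treatment.

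\end{document}
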